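\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Rel}{{\mathcal R}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\z}{{\tt z}}

\begin{document}
\title[The direct image theorem for $C$-semianalytic sets]{A short proof of the direct image theorem for $C$-semianalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acquistapace, Broglia and Fernando proved a direct image theorem for $C$-semianalytic sets under invariant proper holomorphic maps between Stein spaces. We give a short proof of all of its assertions. It rests on one observation: by Cartan's Theorem A, the polynomial relations of bounded degree along a finite map are generated near each point by global ones. Relations of degree two describe images, and relations along an infinitesimal neighborhood of the diagonal describe closures. Excellent rings, completions, Artin approximation, real spectra and global embedding theorems are not needed.
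\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $X$ be a reduced Stein space with an anti-involution $\sigma$, and let $X^\sigma$ be its set of fixed points. Two rings of global functions live on $X^\sigma$: the ring $\an(X^\sigma)$ of real analytic functions, and the subring $\A(X^\sigma)$ of restrictions of invariant holomorphic functions on $X$. A set $S\subset X^\sigma$ is \emph{$C$-semianalytic} if $X^\sigma$ is covered by open sets $U$ for which $S\cap U$ is a finite union of sets
\begin{equation}\label{basic}
\{f=0,\ g_1>0,\ldots,g_s>0\},\qquad f,g_i\in\an(X^\sigma).
\end{equation}
It is \emph{$\A(X^\sigma)$-definable} if these functions can be taken in $\A(X^\sigma)$. It is \emph{$C$-analytic} if it is the zero set of finitely many elements of $\an(X^\sigma)$.

The last notion goes back to Cartan \cite{c}. The other two are due to Acquistapace, Broglia and Fernando \cite{abf}, who built on the study of global semianalytic sets in \cite{abr,rz}. Proper real analytic maps do not preserve semianalytic sets, but Galbiati \cite{gal} showed that maps with a proper complexification behave better. The direct image theorem of \cite{abf} is a global result of this kind. It is the tool with which the non-coherence locus of a $C$-analytic set is shown there to be $C$-semianalytic.

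\subsection{Main results}
Our purpose is to give a simpler proof of that theorem \cite[Thm.~1.1]{abf}.

\begin{thm}[Direct image theorem]\label{main}
Let $X,Y$ be reduced Stein spaces with anti-involutions $\sigma,\tau$ whose fixed sets are non-empty. Let $F:X\to Y$ be a proper holomorphic map with $F\circ\sigma=\tau\circ F$, and put $E:=\cl(F^{-1}(Y^\tau)\setminus X^\sigma)$. For every $\A(X^\sigma)$-definable set $S\subset X^\sigma$ the following hold.
\begin{itemize}
\item[(i)] $F(S)$ is $C$-semianalytic in $Y^\tau$, and $\dim F(S)=\dim S$.
\item[(ii)] $F(E\cap S)$ is $C$-semianalytic in $Y^\tau$.
\item[(iii)] $F(S)$ is $C$-analytic whenever $S$ is $C$-analytic and $F^{-1}(Y^\tau)=X^\sigma$.
\end{itemize}
Moreover, the images in {\rm(i)} and {\rm(ii)} are $\A(Y^\tau)$-definable.
\end{thm}

It pays to forget the anti-involutions. Call a subset $T$ of a Stein space $X$ \emph{definable at $x\in X$} if
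$$
T\cap U=H^{-1}(\Sigma)\cap U
$$
for some open neighborhood $U$ of $x$, some holomorphic map $H:X\to\C^n$ \emph{defined on all of $X$}, and some semialgebraic set $\Sigma\subset\C^n=\R^{2n}$. Call $T$ \emph{$\an(X)$-definable} if it is definable at every point of $X$. The substance of Theorem \ref{main} is the following.

\begin{thm}[Closures and images]\label{complex}
Let $X$ be a reduced Stein space and let $T\subset X$ be $\an(X)$-definable.
\begin{itemize}
\item[(i)] $\cl(T)$ is $\an(X)$-definable.
\item[(ii)] If $F:X\to Y$ is a proper holomorphic map to a reduced Stein space, then $F(T)$ is $\an(Y)$-definable.
\end{itemize}
\end{thm}

\subsection{Relation with earlier work}
The proof in \cite{abf} first shows that certain localized rings of global functions are excellent, and it passes from Stein spaces to $\C^n$ through proper injective maps (\S\S2.6--2.7 there). Closures are handled by rerunning the real spectrum arguments of \cite[VIII.7]{abr} over these rings (\S3.2). Images require a finiteness theorem for localizations, proved by completion and faithful flatness, and then Artin approximation (\S\S4.1--4.2). Here all these steps are replaced by two applications of Lemma \ref{relations} and by \L ojasiewicz's inequality. No result of \cite{abf} is used.

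Several ideas are borrowed.
\begin{itemize}
\item The plan of describing $X$ by polynomials over $Y$ and then eliminating variables is that of \cite{abf}. We carry it out with the multiplication table of a finite algebra, as in the classical construction of the analytic spectrum.
\item The idea of detecting points of a closure by \L ojasiewicz's inequality, Taylor polynomials and quantifier elimination is Gabrielov's \cite{ga1,ga2}. He works in $\R^n$ with algebras closed under differentiation; see also Fujita \cite{fu}. That the closure of a global semianalytic set is locally global is known from \cite{rz,abr}. The monograph \cite[Ch.~5]{abf2}, which treats the direct image theorem again, includes a geometric proof of this fact.
\item The proof of Theorem \ref{main}(iii) is the argument of \cite{abf}, localized around $Y^\tau$ and combined with Cartan's description of $C$-analytic sets \cite{c}.
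\end{itemize}
What we add is the complex formulation and the use of relations of bounded degree. These give the global equations of $X$ over $Y$ directly. They also stand in for the global partial derivatives in Gabrielov's method, which an abstract singular space does not provide.

\subsection{Structure of the article}
Section \ref{s2} lists the classical results we quote and proves Lemma \ref{relations}. Section \ref{s3} compares the two notions of definability and proves Theorem \ref{complex}(i). Section \ref{s4} proves Theorems \ref{complex}(ii) and \ref{main}.

\section{Preliminaries on Stein spaces and subanalytic sets}\label{s2}

\subsection{General terminology}
Complex spaces are Hausdorff and second countable, and they are reduced unless we say otherwise. Their dimension need not be bounded. If $G$ is holomorphic on a $\sigma$-invariant open set, so is $G^*:=\overline{G\circ\sigma}$, and $G$ is \emph{invariant} when $G=G^*$. The functions
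$$
\Re G:=\frac{G+G^*}{2},\qquad \Im G:=\frac{G-G^*}{2\sqrt{-1}},\qquad GG^*
$$
are invariant. On $X^\sigma$ they are the real part, the imaginary part and the squared modulus of $G$. The elements of $\an(X^\sigma)$ are the invariant sections of $\an_X|_{X^\sigma}$. By paracompactness, each of them extends holomorphically to a neighborhood of $X^\sigma$.

\subsection{Stein spaces}
We use the following textbook facts; see \cite{gr1,gr2} for the first three and \cite[III.3]{gmt} for the last.
\begin{itemize}
\item[(S1)] \emph{Theorem A.} Given a coherent sheaf on a Stein space and a point $x$, finitely many global sections generate all the stalks near $x$.
\item[(S2)] \emph{Finite mapping theorem.} Let $\pi:W\to Y$ be a finite holomorphic map, that is, a proper one with finite fibers, where $W$ need not be reduced. Then $\pi_*\an_W$ is coherent, its stalk at $y$ is $\prod_{w\in\pi^{-1}(y)}\an_{W,w}$, and $\pi$ maps closed analytic sets to closed analytic sets. A proper holomorphic map with Stein source is finite.
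\item[(S3)] A Stein space is exhausted by holomorphically convex compact sets $M_j$ with $M_j\subset\Int(M_{j+1})$. On a reduced space, locally uniform limits of holomorphic functions are holomorphic.
\item[(S4)] The fixed set of an anti-involution has a basis of invariant Stein open neighborhoods.
\end{itemize}
Let $X$ be Stein and $x\in X$. By (S1) there is a holomorphic map $H:X\to\C^n$ whose components generate the maximal ideal $\gtm_x$ of $\an_{X,x}$. Such a map \emph{embeds $X$ near $x$}: it sends a neighborhood of $x$ isomorphically onto a closed analytic subset of an open set of $\C^n$. This property persists when components are added to $H$.

\subsection{Semialgebraic and subanalytic sets}
By \emph{subanalytic} we mean globally subanalytic. Semialgebraic sets are subanalytic, and so is the restriction of an analytic map to a closed ball inside its domain.
\begin{itemize}
\item[(R1)] \emph{Tarski--Seidenberg theorem} \cite[\S2.2]{bcr}. A set defined by a first order formula from semialgebraic sets is semialgebraic. That is, it is a finite union of sets $\{a=0,b_1>0,\ldots,b_s>0\}$ with $a,b_i$ real polynomials.
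\item[(R2)] A set defined by a first order formula from subanalytic sets is subanalytic \cite{d1}. Subanalytic maps with finite fibers preserve dimension \cite[Ch.~4, \S1]{d2}.
\item[(R3)] \emph{\L ojasiewicz's inequality} \cite[Thm.~6.4]{bm}. Let $\varphi,\psi$ be continuous subanalytic functions on a compact set, with $\{\varphi=0\}\subset\{\psi=0\}$. Then $|\psi|^m\leq C|\varphi|$ for some integer $m\geq1$ and some $C>0$.
\end{itemize}
Facts (R2) and (R3) will only be applied inside a local model, to produce two exponents and to compare dimensions.

\subsection{Relations of bounded degree}
Write $\z:=(\z_1,\ldots,\z_n)$ for a tuple of variables.

\begin{lem}[Global relations]\label{relations}
Let $\pi:W\to Y$ be a finite holomorphic map, where $Y$ is Stein and $W$ need not be reduced. Fix $H\in\an(W)^n$ and $d\geq0$. For $y\in Y$ put
$$
\Rel_y:=\{Q\in\an_{Y,y}[\z]:\ \deg Q\leq d,\ Q(\pi,H)=0\text{ in }(\pi_*\an_W)_y\}.
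$$
Then for each $y_0\in Y$ there is a finite tuple $P$ of polynomials in $\an(Y)[\z]$ whose germs generate the $\an_{Y,y}$-module $\Rel_y$ for all $y$ near $y_0$.
\end{lem}
\begin{proof}
The monomials $H^\alpha$ with $|\alpha|\leq d$ define a morphism $\an_Y^N\to\pi_*\an_W$ whose kernel has stalks $\Rel_y$. This kernel is coherent by (S2), so (S1) applies.
\end{proof}

\section{$\an(X)$-definable sets}\label{s3}

\subsection{Basic properties}
In a description $H^{-1}(\Sigma)$ we may add components to $H$, replacing $\Sigma$ by $\Sigma\times\C^k$. Hence finitely many descriptions can share the same $H$, and the $\an(X)$-definable sets form a boolean algebra. Definability is clearly preserved by inverse images under holomorphic maps.

\begin{lem}[Real points]\label{real}
Let $X$ be a Stein space with an anti-involution $\sigma$. A subset of $X^\sigma$ is $\an(X)$-definable if and only if it is $\A(X^\sigma)$-definable. In particular, $X^\sigma$ is $\an(X)$-definable.
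\end{lem}
\begin{proof}
Since $X^\sigma$ is closed, only points $x_0\in X^\sigma$ matter. Take $H:X\to\C^n$ injective on an invariant neighborhood $U$ of $x_0$. Replacing $H$ by $(\Re H,\Im H)$, we may assume $H\circ\sigma=\overline H$. Then $X^\sigma\cap U=H^{-1}(\R^n)\cap U$. So $X^\sigma$ is $\an(X)$-definable, and therefore so is every $\A(X^\sigma)$-definable set.

Conversely, let $S\subset X^\sigma$ agree with some $H^{-1}(\Sigma)$ on an open neighborhood $U$ of $x_0$ in $X$. Substitute $\Re H,\Im H$ in the polynomials that describe $\Sigma$. This shows that $S$ agrees on $U$ with a finite union of sets \eqref{basic} given by functions in $\A(X^\sigma)$. It remains to intersect these sets with a neighborhood $\{G<1\}\cap X^\sigma\subset U$ of $x_0$, where $G\in\an(X)$ is invariant.

To construct $G$, take $M_1,M_2,\ldots$ as in (S3) with $x_0\in M_1$, and put $M_0:=\{x_0\}$. The compact sets $L_0:=M_2\setminus U$ and $L_j:=M_{j+2}\setminus\Int(M_{j+1})$, $j\geq1$, cover $X\setminus U$, and $L_j\cap M_j=\varnothing$. For $x\in L_j$ choose $A\in\an(X)$ with $|A(x)|>1>\max_{M_j}|A|$. For large $\nu$, the function $A^\nu-A(x_0)^\nu$ vanishes at $x_0$, and its modulus is $<\frac12$ on $M_j$ and $>1$ near $x$. Finitely many such functions suffice for each $L_j$. List them, for all $j$, as $G_1,G_2,\ldots$. Then $G:=\sum_k(G_kG_k^*)^k$ converges locally uniformly, vanishes at $x_0$ and exceeds $1$ on $X^\sigma\setminus U$.
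\end{proof}

\subsection{Closure}

\begin{proof}[Proof of Theorem \ref{complex}{\rm(i)}]
Fix $x_0\in X$ and write $T\cap U=H^{-1}(\Sigma)\cap U$ near $x_0$. After enlarging $H$ and shrinking $U$, the map $H$ sends $U$ isomorphically onto
$$
Z:=\{u\in\Omega:\ f(u)=0\},
$$
where $\Omega\subset\C^n$ is open and $f:\Omega\to\C^k$ is holomorphic. Intersect $\Sigma$ with a closed ball in $\Omega$ centered at $H(x_0)$; this changes nothing near $x_0$. Then $D:=\cl(\Sigma)$ and $K:=\cl(Z\cap\Sigma)\subset Z\cap D$ are compact and subanalytic. We must show that $U\cap H^{-1}(K)$ is definable at $x_0$.

Closure commutes with finite unions, so we may assume $\Sigma=\{a=0,b_1>0,\ldots,b_s>0\}$ and $K\neq\varnothing$. The function $g:=\min\{1,b_1,\ldots,b_s\}$ is continuous and semialgebraic. It is non-negative on $D$, and $\Sigma=D\cap\{g>0\}$.

\smallskip
\noindent{\bf Step 1.} \emph{Two exponents.} On $K\times[0,1]$ consider the continuous subanalytic function
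$$
\varphi(z,r):=\max_{u\in K}\ \min\{g(u),\,r-|u-z|\}\geq0.
$$
It is positive when $r>0$, because $g>0$ on a dense subset of $K$. By (R3) there is an integer $p$ such that $\varphi(z,r)\geq r^p$ for all small $r$. Thus, for $z\in K$ and small $r>0$,
\begin{equation}\label{L1}
\text{there is $u\in K$ with $|u-z|\leq r$ and $g(u)\geq r^p$.}
\end{equation}
Next, if $u\in D$ and $f(u)=0$, then $g(u)=0$ or $u\in K$. By (R3) again, there are $m$ and $C$ with
\begin{equation}\label{L2}
\big(g(u)\dist(u,K)\big)^m\leq C|f(u)|\qquad\text{for all $u\in D$.}
\end{equation}
Put $q:=pm+1$.

\smallskip
\noindent{\bf Step 2.} \emph{A global substitute for $f$ up to order $q$.} Let $\J$ be the ideal sheaf of the diagonal of $X\times X$, and let $W$ be the subspace defined by $\J^{q+1}$. The first projection $W\to X$ is a homeomorphism, so it is finite. Apply Lemma \ref{relations} to this projection and to the functions $(x_1,x_2)\mapsto H(x_2)$, with $d=q$. Here $\Rel_x$ consists of the polynomials $Q$ of degree $\leq q$ such that the germ of $Q(x_1,H(x_2))$ at $(x,x)$ lies in $\J^{q+1}$. We obtain a tuple $P$ in $\an(X)[\z]$ that generates $\Rel_x$ for all $x$ in a neighborhood $V\subset U$ of $x_0$.

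Fix $x\in V$ and put $z:=H(x)$. We claim that, with constants that may depend on $x$,
\begin{align}
|P(x,u)|&=O(|u-z|^{q+1})&&\text{as $u\to z$ in $Z$,}\label{J1}\\
|f(u)|&=O(|P(x,u)|+|u-z|^{q+1})&&\text{as $u\to z$ in $\C^n$.}\label{J2}
\end{align}
Setting $x_1=x$ shows that the components of $P(x,H(\cdot))$ lie in $\gtm_x^{q+1}$. The components of $H-z$ generate $\gtm_x$, so \eqref{J1} follows.

For \eqref{J2}, consider the Taylor polynomial with moving center of a component $f_i$ of $f$:
$$
Q_i(x_1,\z):=\sum_{|\alpha|\leq q}\frac{\partial^\alpha f_i(H(x_1))}{\alpha!}\,(\z-H(x_1))^\alpha.
$$
The components of $H(x_2)-H(x_1)$ lie in $\J$. So Taylor's formula gives $f_i(H(x_2))-Q_i(x_1,H(x_2))\in\J^{q+1}$ near $(x,x)$. As $f_i\circ H=0$ on $U$, we get $Q_i\in\Rel_x$. Hence $Q_i(x,\z)$ is a $\C$-linear combination of the components of $P(x,\z)$. Since $f_i(u)=Q_i(x,u)+O(|u-z|^{q+1})$, this proves \eqref{J2}.

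\smallskip
\noindent{\bf Step 3.} \emph{A semialgebraic test.} We claim that, for $x\in V$, the point $z=H(x)$ belongs to $K$ if and only if
\begin{equation}\label{test}
\begin{gathered}
\text{for every sufficiently small $r>0$ there is $u\in D$ with}\\
|u-z|\leq r,\qquad g(u)\geq r^p,\qquad |P(x,u)|\leq r^q.
\end{gathered}
\end{equation}
If $z\in K$, take $u$ from \eqref{L1}. By \eqref{J1} we have $|P(x,u)|=O(r^{q+1})$, which is at most $r^q$ for small $r$.

Conversely, let $u=u_r$ be as in \eqref{test}. Then $|f(u_r)|=O(r^q)$ by \eqref{J2}, and \eqref{L2} gives $\dist(u_r,K)^m=O(r^{q-pm})=O(r)$. As $u_r\to z$ and $K$ is closed, $z\in K$.

The set $D$ and the function $g$ are semialgebraic. So, by (R1), \eqref{test} is a semialgebraic condition on $H(x)$ and the coefficients of $P(x,\z)$. All of these are values at $x$ of holomorphic functions on $X$. Therefore $U\cap H^{-1}(K)$ is definable at $x_0$.
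\end{proof}

\section{Images under proper holomorphic maps}\label{s4}

The next example shows that Theorem \ref{main}(ii) already contains a statement about closures, which explains the need for Theorem \ref{complex}(i).

\begin{example}
Let $G\neq0$ be an invariant entire function on $Y:=\C^n$. Let $F$ be the projection to $Y$ of $X:=\{(y,t)\in\C^{n+1}:\ t^2+G(y)=0\}$, with the usual conjugations. The fiber over $y\in\R^n$ contains non-real points exactly when $G(y)>0$. Hence $F(E\cap X^\sigma)$ is the boundary of $\{G>0\}$ in $\R^n$.
\end{example}

\subsection{Complex case}

\begin{proof}[Proof of Theorem \ref{complex}{\rm(ii)}]
The map $F$ is finite. Fix $y_0\in Y$. As $F(X)$ is closed, we may assume that $F^{-1}(y_0)=\{x_1,\ldots,x_\ell\}$ is non-empty. Choose one map $H:X\to\C^n$ such that $T$ agrees near each $x_i$ with $H^{-1}(\Sigma_i)$, where $\Sigma_i$ is semialgebraic. By (S1) and (S2) we can enlarge $H$ so that its components generate the $\an_Y$-module $F_*\an_X$ on a neighborhood $V$ of $y_0$.

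The points $H(x_i)$ are distinct, since otherwise every element of $\prod_i\an_{X,x_i}$ would take the same value at two of the $x_i$. Choose disjoint open balls $B_i$ around them and put $\Sigma:=\bigcup_i(\Sigma_i\cap B_i)$. Then $T$ agrees with $H^{-1}(\Sigma)$ near the whole fiber. As $F$ is proper, we can shrink $V$ so that they agree on $F^{-1}(V)$.

Apply Lemma \ref{relations} to $F$ and $H$ with $d=2$, and shrink $V$ so that the resulting tuple $P$ generates $\Rel_y$ for all $y\in V$. We claim that
\begin{equation}\label{fiber}
H(F^{-1}(y))=\{z\in\C^n:\ P(y,z)=0\}\qquad\text{for all $y\in V$.}
\end{equation}
The inclusion $\subset$ is clear. Suppose $P(y,z)=0$, so that $Q(y,z)=0$ for every $Q\in\Rel_y$. Each element of $(F_*\an_X)_y$ has the form $Q(F,H)$ with $Q\in\an_{Y,y}[\z]$ of degree $\leq1$. Hence
$$
\chi(Q(F,H)):=Q(y,z)\qquad(\deg Q\leq2)
$$
is a well defined $\C$-linear form on $(F_*\an_X)_y$, with $\chi(1)=1$. It is multiplicative, because a product of two polynomials of degree $\leq1$ has degree $\leq2$. Now $(F_*\an_X)_y$ is the finite product of the local algebras $\an_{X,x}$, $x\in F^{-1}(y)$. So $\chi$ is the evaluation at one of these points $x$. Then $z_j=\chi(H_j)=H_j(x)$ for all $j$, which proves \eqref{fiber}.

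It follows that
$$
F(T)\cap V=\{y\in V:\ P(y,z)=0\text{ for some }z\in\Sigma\}.
$$
By (R1) this is a semialgebraic condition on the coefficients of $P(y,\z)$, which are holomorphic on all of $Y$. So $F(T)$ is definable at $y_0$.
\end{proof}

\subsection{Real case}

\begin{proof}[Proof of Theorem \ref{main}]
(i) and (ii). By Lemma \ref{real}, the sets $S$, $X^\sigma$ and $F^{-1}(Y^\tau)$ are $\an(X)$-definable. By Theorem \ref{complex}(i), so are $E$ and $E\cap S$. By Theorem \ref{complex}(ii), the sets $F(S)$ and $F(E\cap S)$ are $\an(Y)$-definable. They lie in $Y^\tau$, so they are $\A(Y^\tau)$-definable by Lemma \ref{real}. In particular they are $C$-semianalytic.

To compare dimensions, cover $X$ by a locally finite family of compact sets $N_k$. Take each $N_k$ to be the trace of a closed ball in a local model on which $F$ is induced by a holomorphic map into the ambient space of a local model of $Y$. Then $S\cap N_k$ and $F|_{N_k}$ are subanalytic, and (R2) gives $\dim F(S\cap N_k)=\dim(S\cap N_k)$. As $F$ is proper, the sets $F(S\cap N_k)$ form a locally finite cover of $F(S)$. Taking suprema over $k$ yields $\dim F(S)=\dim S$.

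(iii) Extend the equations of $S$ holomorphically to an open neighborhood $\Omega$ of $X^\sigma$ in $X$, and let $Z\subset\Omega$ be their zero set. The set $Y\setminus F(X\setminus\Omega)$ is open, and it contains $Y^\tau$ because $F^{-1}(Y^\tau)=X^\sigma$. By (S4) it contains an invariant Stein neighborhood $V$ of $Y^\tau$. Since $F^{-1}(V)\subset\Omega$, the set $Z':=F(Z\cap F^{-1}(V))$ is closed analytic in $V$ by (S2). Moreover,
$$
Z'\cap Y^\tau=F(Z\cap X^\sigma)=F(S).
$$
By (S1) and second countability, $Z'$ is the common zero set of a sequence $G_k\in\an(V)$. Choose $\varepsilon_k>0$ so small that $\sum_k\varepsilon_kG_kG_k^*$ converges locally uniformly on $V$. The sum restricts to an element of $\an(Y^\tau)$ whose zero set is $F(S)$.
\end{proof}

\end{document}
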